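\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\na}{\nabla}
\newcommand{\dl}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Universal Dynamics of Active Liquid Crystals]{Universal Dynamics and Strange Attractors for Active Liquid Crystals}
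\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible $Q$-tensor system for active nematics, with constant coefficients and no external force, in two and three dimensions. Suppose that the isotropic state is unstable in the bulk and that the activity is not zero. We prove that every finite-dimensional vector field is then realized, up to an arbitrarily small error, on an exponentially attracting invariant manifold, in a suitable container with no-slip walls and arbitrarily small steady boundary values of $Q$. In the two-dimensional flow-tumbling regime the boundary values can be taken to be zero, so that the shape of the container alone selects the dynamics. In particular, the system has strange attractors of arbitrarily large dimension at arbitrarily small Reynolds number.
\end{abstract}

\maketitle

\section{Introduction}

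A nematic liquid crystal is a fluid of elongated particles that tend to point in a common direction. It is called active if the particles consume energy and exert stresses on their surroundings, as bacteria and motor-driven microtubules do. The best known property of these materials is that they move chaotically without being stirred, even when inertia is negligible. This low Reynolds number turbulence has been studied in many experiments and simulations; see \cite{GMCH,Op,Wa,Het} and the references therein. The motion depends strongly on the container \cite{Op}, and it has been proposed to build autonomous logical devices out of channels filled with an active fluid \cite{WD}. It is therefore natural to ask whether the hydrodynamic equations really are chaotic and, more generally, which long-time behaviors they allow.

In this paper, we answer these questions for the model of \cite{GMCH,GBMM} with constant concentration, in the form analyzed by Chen-Majumdar-Wang-Zhang \cite{CMWZ}:
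\begin{equation}\label{sys}
\begin{cases}
\partial_tQ+(u\cdot\na)Q+Q\Omega-\Omega Q-\lambda|Q|D=\Gamma H,\\
\partial_tu+(u\cdot\na)u+\na P-\mu\Delta u\\
\qquad=\na\cdot\big(-\na Q\odot\na Q-\lambda|Q|H+Q\Delta Q-\Delta Q\,Q+\kappa Q\big),\\
\na\cdot u=0,
\end{cases}
\end{equation}
where
\[
H=\Delta Q-aQ+b\Big(Q^2-\frac{\tr(Q^2)}d\mathrm I_d\Big)-cQ\tr(Q^2).
\]
Here $d=2$ or $3$, $u$ is the velocity, $P$ is the pressure, and the order parameter $Q$ is a symmetric traceless $d\times d$ matrix. We write $(\na u)_{\alpha\beta}=\partial_\beta u_\alpha$ and $(\na Q\odot\na Q)_{\alpha\beta}=\partial_\alpha Q:\partial_\beta Q$, and $D$ and $\Omega$ are the symmetric and antisymmetric parts of $\na u$. The constants $c,\Gamma,\mu$ are positive, $b$ and the alignment parameter $\lambda$ are real, and $\kappa$ is the activity. The system is posed in a \emph{container}, that is, a smooth bounded connected open set $\cO\subset\R^d$, with
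\begin{equation}\label{bc}
u=0,\qquad Q=G\qquad\text{on }\partial\cO,
\end{equation}
where the anchoring $G$ is smooth and independent of time. All the material constants are fixed throughout, subject only to
\begin{equation}\label{ass}
a<0,\qquad \kappa\ne0.
\end{equation}
The first condition says that the state $Q=0$ is unstable in the bulk. The second cannot be omitted. If $\kappa=0$, then the sum of the kinetic and Landau-de Gennes energies decreases at the rate $\mu\|\na u\|_{L^2}^2+\Gamma\|H\|_{L^2}^2$ ({\it cf.} \cite{PZ,CMWZ}), so that all recurrent solutions are stationary, whatever $\cO$ and $G$ are.

The mathematical theory of \eqref{sys} has so far been concerned mainly with well-posedness and decay. Following the work of Paicu-Zarnescu \cite{PZ} on the passive system, Chen-Majumdar-Wang-Zhang \cite{CMWZ} constructed global weak solutions for $d=2,3$, and proved higher regularity and weak-strong uniqueness for $d=2$. They pointed out that activity destroys the Lyapunov structure. They treated the compressible system in \cite{CMWZ2}. Yang \cite{Y} proved local well-posedness for small data in critical spaces, and Yang-Yang \cite{YY} obtained global existence and decay for small data when $a>0$; see \cite{YY} for further references. We know of no earlier proof that \eqref{sys} has a chaotic solution.

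The realization of prescribed vector fields on invariant manifolds of parabolic equations goes back to Pol\'a\v cik \cite{P}; see also Dancer-Pol\'a\v cik \cite{DP}, where both the nonlinearity and the domain are chosen. Vakulenko \cite{V1,V2} developed this method for Marangoni and Boussinesq convection, with spatially varying sources as parameters. Chaotic invariant sets of the forced Navier-Stokes equations are constructed in \cite{NS}. In our problem the nonlinearity and the coefficients are given, and there is no force to choose.

We prove that, under \eqref{ass}, problem \eqref{sys}--\eqref{bc} is dynamically universal. Every $C^1$ vector field on a ball of any dimension occurs, up to a constant change of the time scale and an arbitrarily small Lipschitz error, on an exponentially attracting invariant manifold (Theorem \ref{main}). The anchoring and the Reynolds number are as small as we wish. If $d=2$ and $\lambda\sgn\kappa>-\sqrt2$, we can take $G=0$ (Theorem \ref{zero}). This covers the whole flow-tumbling range $|\lambda|<\sqrt2$, for both extensile and contractile materials. Consequently, any nonzero activity produces strange attractors, with open basins and of arbitrarily large dimension (Theorem \ref{strange}). We stress that the container depends on the prescribed dynamics, that the attraction is local, and that our solutions are small and slow. We make no claim about developed turbulence in a given container.

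Our containers consist of flat chambers of critical size, joined through small apertures. Each chamber carries one slow tensor amplitude, and the apertures couple these amplitudes linearly. Reductions of this kind are known for reaction-diffusion systems in dumbbell domains \cite{Mo}, and the idea of prescribing a matrix through the low spectrum of a domain is due to Colin de Verdi\`ere \cite{CdV}. There are three difficulties. First, \eqref{sys} is quasilinear and contains the nonsmooth factor $|Q|$, while the domain degenerates as the apertures close. We therefore use only estimates that do not depend on the regularity of the boundary. Second, the coupling through the apertures is symmetric and positive, and its graph is planar when $d=2$. We show that the rotation of $Q$ by the active flow inside each chamber turns it into a one-way coupling of either sign. After that, we follow the scheme of \cite{V1,V2}, in which general vector fields are obtained from quadratic ones by means of fast variables. Third, when $G=0$, the constant terms of the reduced system have to be generated by the fluid itself. For this we construct a pair of chambers with a stable nonzero steady state.

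The paper is arranged as follows. In \S2, we prove a reduction principle and the uniform estimates. In \S3, we prove the realization theorem for $d=2,3$. In \S4, we remove the anchoring in two dimensions. In \S5, we obtain the strange attractors. Appendix A collects standard tools, and Appendix B contains the computation of the flow in a flat chamber.

\section{The Reduction Principle and Uniform Estimates}

In this section, we construct attracting invariant manifolds for an abstract quasilinear system (Proposition \ref{red}), and we prove the estimates needed to apply this construction in degenerating domains (Proposition \ref{unif}).

We begin with the notation. Let $S_0^d$ be the space of symmetric traceless $d\times d$ matrices, with $A:B=\sum A_{\alpha\beta}B_{\alpha\beta}$ and $|A|^2=A:A$. We set $A^\circ=A-\frac{\tr A}{d}\mathrm I_d$ and $\ad_AB=[A,B]=AB-BA$. The norm of $L^q$ is $\|\cdot\|_{L^q}$, and functions in $H^1_0$ are extended by zero. The open ball of radius $R$ about the origin of a Euclidean space is $B_R$, and
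\[
\|X\|_R:=\sup_{B_R}|X|+\operatorname{Lip}(X|_{B_R}).
\]
Let $V=V(\cO)$ be the space of divergence-free fields in $H_0^1(\cO)$, with norm $\|\na v\|_{L^2}$, and let $V'$ be its dual. We regard $G$ as an element of $C_c^\infty(\R^d;S_0^d)$ and fix $p=16$. By a solution of \eqref{sys}--\eqref{bc} we mean a pair such that, on compact time intervals,
\[
Q-G\in L^p(H^2\cap H_0^1)\cap W^{1,p}(L^2),\qquad u\in L^p(V)\cap W^{1,p}(V'),
\]
and the first two equations hold in $L^2$ and $V'$, respectively. Then $(Q-G,u)$ is continuous in time with values in the phase space
\[
\mathcal X=(L^2,H^2\cap H_0^1)_{1-1/p,p}\times(V',V)_{1-1/p,p},
\]
which lies between $(H^2\cap H_0^1)\times V$ and $(H_0^1\cap L^\infty)\times L^3$.

\begin{Definition}\label{copy}
Consider an autonomous evolution equation in a Banach space, and a locally Lipschitz vector field $Y$ on $\R^m$. A bi-Lipschitz embedding $\iota$ of $B_R\subset\R^m$ into this space is an \emph{attracting copy of $Y$ on $B_R$} if there are $C,\omega,\rho_0>0$ with the following property. Whenever $x_0\in B_R$ and $\rho:=\|U_0-\iota(x_0)\|\le\rho_0$, there is an integral curve $x(t)$ of $Y$ with $|x(0)-x_0|\le C\rho$ such that, as long as $x(t)$ remains in $B_R$, the solution $U(t)$ with $U(0)=U_0$ exists, is unique, and satisfies
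\[
\|U(t)-\iota(x(t))\|\le C\rho e^{-\omega t}.
\]
\end{Definition}

Taking $\rho=0$ shows that $\iota$ maps integral curves to solutions. Attracting copies can be composed: if $\iota_1:B_R\to B_{R'-1}$ is an attracting copy of $Y$ for the equation $\dot z=Z(z)$, and $\iota_2$ is an attracting copy of $\tau Z$ on $B_{R'}$ with $\tau>0$, then $\iota_2\circ\iota_1$ is an attracting copy of $\tau Y$ on $B_R$. This follows by applying the definition twice.

Let $E_1\subset E_0$ be Hilbert spaces, let $E_*=(E_0,E_1)_{1-1/p,p}$, and denote the three norms by $\|\cdot\|_1$, $\|\cdot\|_0$, $\|\cdot\|_*$. Let $A:E_1\to E_0$ be an operator as in Lemma \ref{mr}, with constants $\omega$ and $M$. We consider
\begin{equation}\label{abs}
\dot x=f(x,y),\qquad \dot y+Ay=g(x,y),\qquad (x,y)\in\R^m\times E_*.
\end{equation}
We assume that, for $x,x'\in\overline B_{R+1}$ and $y,y'\in E_1$ with $\|y\|_*,\|y'\|_*\le1$,
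\begin{equation}\label{hyp}
\begin{split}
|f(x,y)|+\|g(x,y)\|_0&\le\eta(1+\|y\|_1),\\
|f(x,y)-f(x',y')|&\le\eta\Theta\big(|x-x'|+\|y-y'\|_*\big),\\
\|g(x,y)-g(x',y')\|_0&\le\eta\Theta\big(|x-x'|+\|y-y'\|_*\big)+\eta\|y-y'\|_1,
\end{split}
\end{equation}
where $\Theta=1+\|y\|_1+\|y'\|_1$. The next result is a version of the classical Lyapunov-Perron construction; see \cite{He} for the semilinear case and \cite{Mi} for the use of maximal regularity.

\begin{Proposition}\label{red}
There are $\eta_0,C>0$, depending only on $\omega$ and $M$, such that, if \eqref{hyp} holds with $\eta\le\eta_0$, then there is $h:\overline B_{R+1}\to E_1$ with
\begin{equation}\label{hb}
\|h(x)\|_1\le C\eta,\qquad \|h(x)-h(x')\|_*\le C\eta|x-x'|,
\end{equation}
for which $x\mapsto(x,h(x))$ is an attracting copy of $Y(x)=f(x,h(x))$ on $B_R$.
\end{Proposition}

\begin{proof}
Composing with the nearest point projection onto $\overline B_{R+1}$, we may assume that \eqref{hyp} holds for all $x,x'\in\R^m$.

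\smallskip
\emph{Step 1: The manifold.} Let $\tilde f,\tilde g$ be obtained from $f,g$ by composing in $y$ with the radial retraction of $E_1$ onto $\{\|y\|_1\le1/M\}$. They are bounded by $C\eta$ and $C\eta$-Lipschitz on $\R^m\times E_1$. For $x_0\in\R^m$ and $t\le0$, consider
\[
x(t)=x_0-\int_t^0\tilde f(x,y)\,ds,\qquad y(t)=\int_{-\infty}^te^{-(t-s)A}\tilde g(x,y)\,ds.
\]
By Young's inequality and \eqref{MR}, the right-hand side is $C\eta$-Lipschitz in the norm $\|e^{\omega t}(x,y)\|_{L^p(-\infty,0;\R^m\times E_1)}$. Hence there is a unique fixed point, and it is Lipschitz in $x_0$. Set $h(x_0)=y(0)$. By \eqref{MR}, $h$ is $C\eta$-Lipschitz into $E_*$. By uniqueness and translation in time, $y(t)=h(x(t))$ for all $t\le0$.

It follows that $\|\dot y\|_0\le C\eta^2$. Thus $\|y\|_1=\|\tilde g-\dot y\|_0\le C\eta$ for almost every $t$, and for $t=0$ by weak compactness. This proves \eqref{hb}, and shows that the truncation has no effect on the graph of $h$ for small $\eta$. By \eqref{hyp}, $Y$ is bounded and $C\eta$-Lipschitz. The curve $x(t)$ above is its backward integral curve through $x_0$. Since $x_0$ is arbitrary, $(\bar x,h(\bar x))$ solves \eqref{abs} for every integral curve $\bar x$ of $Y$.

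\smallskip
\emph{Step 2: Attraction.} Fix $T$ with $2Me^{-\omega T}=1/8$. Let $\rho=\|y(0)-h(x(0))\|_*\le1/(4M)$, and let $\bar x$ be the integral curve of $Y$ starting at $x(0)$. We solve for $(\xi,\zeta)=(x-\bar x,y-h(\bar x))$ on $[0,T]$ in the set
\[
\sup|\xi|+\sup e^{\omega t}\|\zeta\|_*+\|e^{\omega t}\zeta\|_{L^p(0,T;E_1)}\le2M\rho.
\]
On this set $\|y\|_*\le1$, and $\Theta$ is bounded in $L^p(0,T)$. By \eqref{hyp} and \eqref{MR}, the Duhamel map preserves the set and is a contraction with constant $C\eta$. The same estimate on short intervals gives uniqueness among all solutions. The solution satisfies $\sup|\xi|\le C\eta\rho$, so that
\[
\|y(T)-h(x(T))\|_*\le\rho/8+C\eta^2\rho\le\rho/4.
\]
We iterate this step. If $\phi_t$ is the flow of $Y$ and $x_i=x(iT)$, we obtain
\[
\|y(iT)-h(x_i)\|_*\le4^{-i}\rho,\qquad |x_{i+1}-\phi_T(x_i)|\le C4^{-i}\rho.
\]
For small $\eta$ we have $\operatorname{Lip}\phi_{\pm T}\le2$. Therefore $\phi_{-iT}(x_i)$ converges to some $x_\infty$, and
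\[
|x_i-\phi_{iT}(x_\infty)|\le C\sum_{l\ge i}2^{l+1-i}4^{-l}\rho\le C4^{-i}\rho.
\]
Thus $\phi_t(x_\infty)$ is the integral curve required in Definition \ref{copy}. While it stays in $B_R$, and if $\rho$ is small, $x(t)$ stays in $B_{R+1}$, where the system has not been modified.
\end{proof}

For a tensor field $q$ on $\cO$, we set
\[
\|q\|_{\sharp}:=\|q\|_{L^\infty}+\|\na q\|_{L^2}+\sup_{0\neq w\in H_0^1}\frac{\|\,|w|\,|\na q|\,\|_{L^2}}{\|\na w\|_{L^2}}.
\]

\begin{Proposition}\label{unif}
Let $\cO$ be a container. For $\xi\in H^2\cap H_0^1$ and $v\in V$,
\begin{equation}\label{interp}
\|\xi\|_\sharp\le C\|\xi\|_{L^2}^{1/8}\|\Delta\xi\|_{L^2}^{7/8},\qquad
\|v\|_{L^3}\le C\|v\|_{V'}^{1/8}\|v\|_V^{7/8},
\end{equation}
where $C$ depends only on an upper bound for the diameter of $\cO$.
\end{Proposition}

\begin{proof}
The Poincar\'e and Sobolev inequalities in $H^1_0$ hold with such constants. The Dirichlet heat kernel is bounded by that of $\R^d$, so $(s-\Delta)^{-1}$ maps $L^2$ to $L^\infty$ with norm at most $Cs^{d/4-1}$. Optimizing in $s>0$ and using $d\le3$, we obtain
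\[
\|\xi\|_{L^\infty}\le C\|\xi\|_{L^2}^{1/4}\|\Delta\xi\|_{L^2}^{3/4}.
\]
Integration by parts gives $\|\na\xi\|_{L^2}^2\le\|\xi\|_{L^2}\|\Delta\xi\|_{L^2}$ and
\[
\int|w|^2|\na\xi|^2\le\|w\|_{L^4}^2\|\xi\|_{L^\infty}\|\Delta\xi\|_{L^2}
+2\|\xi\|_{L^\infty}\|\na w\|_{L^2}\|\,|w|\,|\na\xi|\,\|_{L^2}.
\]
These inequalities imply the first estimate. The second follows from $\|v\|_{L^3}^2\le C\|v\|_{L^2}\|v\|_V$ and $\|v\|_{L^2}^2\le\|v\|_{V'}\|v\|_V$.
\end{proof}

\section{Realization of Finite-Dimensional Dynamics}

In this section, we prove the main theorem for $d=2,3$. We measure the size of a flow by its Reynolds number
\[
\mathrm{Re}(u)=\mu^{-1}\operatorname{diam}(\cO)\,|\cO|^{-1/2}\|u\|_{L^2}.
\]

\begin{Definition}
A locally Lipschitz vector field $X$ on $\R^m$ is \emph{realizable} if, for all $R,\ve>0$, there are a container $\cO$, an anchoring $G$, a number $\tau>0$, and a vector field $Y$ such that:
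\begin{enumerate}
\item[(i)] $\|Y-X\|_R<\ve$;
\item[(ii)] problem \eqref{sys}--\eqref{bc} has an attracting copy $\iota:B_R\to\mathcal X$ of $\tau Y$;
\item[(iii)] $\|G\|_{C^2}<\ve$, and $\mathrm{Re}(u)<\ve$ on $\iota(B_R)$.
\end{enumerate}
We denote by $\cR$ the class of realizable fields, in all dimensions $m$, and by $\cR_0$ the class of those for which one can always take $G=0$.
\end{Definition}

\begin{Theorem}\label{main}
Let $d=2$ or $3$, $a<0$, $\kappa\ne0$, $b,\lambda\in\R$, and $c,\Gamma,\mu>0$. Then, for every $m\geq 1$, every $C^1$ vector field on $\R^m$ is realizable.
\end{Theorem}

Before the proof, we record the operations that preserve realizability.

\begin{Lemma}\label{clos}
Each of the classes $\cR$ and $\cR_0$ has the following properties.
\begin{enumerate}
\item[(i)] It is invariant under smooth diffeomorphisms of $\R^m$ and under multiplication by positive constants. It is closed under convergence in all the seminorms $\|\cdot\|_R$.
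\item[(ii)] Suppose that it contains, for all large $\La$, the system
\begin{equation}\label{fast}
\dot x=\Phi_\La(x,y),\qquad \dot y=-\La Ay+\Psi_\La(x,y),
\end{equation}
where the eigenvalues of the matrix $A$ have positive real parts, and $\Phi_\La\to\Phi$ and $\Psi_\La/\La\to0$ in $C^1_{\rm loc}$ as $\La\to\infty$. Then it contains $\Phi(\cdot,0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is immediate. For (ii), fix $R$ and $\ve$, and choose $R'$ with $\overline B_{R+1}\times\{\|y\|_*\le1\}\subset B_{R'-1}$. Realize \eqref{fast} on $B_{R'}$ by a field $Z_\La$, with error less than $\min\{\ve,1/\La\}$. In the time variable $\La t$, this field has the form \eqref{abs} and satisfies \eqref{hyp} with $\eta\to0$. Proposition \ref{red} gives an attracting copy, for $Z_\La$, of a field that differs from $\Phi(x,h(x))$ by $o(1)$ in $\|\cdot\|_R$. Since $\Phi$ is $C^1$ and $\|h\|_R\to0$, this field tends to $\Phi(\cdot,0)$ in $\|\cdot\|_R$. It remains to compose the two attracting copies.
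\end{proof}

We refer to (ii) as the \emph{elimination of fast variables}. When the fast variables relax to a smooth function of $x$, it is understood that this function is first subtracted from them.

For a unit vector $n\in\R^d$, set $N=n\otimes n$ and
\begin{equation}\label{Kn}
K_n(z)=\gamma[[N,z],z]-\gamma\lambda|z|\,[N,[N,z]]+\Gamma b(z^2)^\circ,\qquad \gamma=\frac{\kappa}{8\mu}\neq0.
\end{equation}
This is a $C^1$ vector field on $S_0^d$, positively homogeneous of degree two. It describes a flat chamber with normal $n$. A \emph{coupling matrix} is a real symmetric $J\times J$ matrix $T$, with arbitrary diagonal and nonnegative off-diagonal entries, such that the graph with edges $\{j,k\}$, $j\ne k$, $T_{jk}>0$, is planar. A \emph{chamber network} is a system
\begin{equation}\label{net}
\dot z_j=\sum_{k=1}^JT_{jk}z_k+f_j+K_{n_j}(z_j),\qquad z_j\in S_0^d,\quad 1\le j\le J,
\end{equation}
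with a coupling matrix $T$, constants $f_j\in S_0^d$, and unit vectors $n_j$.

We prove Theorem \ref{main} in three subsections. In \S3.1, we construct containers whose low Dirichlet spectrum reproduces $T$. In \S3.2, we show that all chamber networks are realizable. In \S3.3, we obtain all vector fields from chamber networks by Lemma \ref{clos}.

\subsection{Construction of the Containers}

Let $U$ be a bounded Lipschitz domain, and let $\va>0$ be its first Dirichlet eigenfunction, normalized in $L^2$. For $z\in S_0^d$, define the active Stokes flow $u_z\in V(U)$ by
\begin{equation}\label{stokes}
\mu\int_U\na u_z:\na v=-\kappa\int_U\va\,z:\na v\qquad\text{for all }v\in V(U).
\end{equation}
Let $\beta_U=\int_U\va^3$. Let $W_U(z)$ and $D_U(z)$ be the antisymmetric and symmetric parts of $\beta_U^{-1}\int_U\va^2\na u_z$, and set
\begin{equation}\label{KU}
K_U(z)=[W_U(z),z]+\lambda|z|D_U(z)+\Gamma b(z^2)^\circ.
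\end{equation}
This field does not change when $U$ is translated or dilated. Let $U(L,n)$ be a box centered at the origin, similar to $(0,L)^{d-1}\times(0,\pi)$, with its last axis along $n$ and with first eigenvalue $-a$. It is here that we use $a<0$. In Appendix B we prove that
\begin{equation}\label{thin}
K_{U(L,n)}\to K_n\quad\text{in }C^1_{\rm loc}\qquad\text{as }L\to\infty.
\end{equation}

Fix $L$ and a chamber network whose graph is connected. Attach to every vertex $j$ a new pendant vertex $j'$. By F\'ary's theorem \cite{Fa}, the resulting planar graph has a drawing in $\R^2\subset\R^d$ with straight edges and no crossings. We magnify the drawing, so that the boxes are small compared with the distances between vertices and between disjoint half-edges. To the vertex at $x_j$ we assign a \emph{cell} $U_j$. It is the union of the box $x_j+s_jU(L,n_j)$ and, for each edge $e$ at $x_j$, a rectangular tube of half-width $\theta$ along $e$, which starts at distance $\theta$ behind $x_j$ and ends at the midpoint $m_e$ of $e$. The cell of a pendant vertex consists of its tube only.

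For small $\theta$, the cells are disjoint, and their closures meet only in the end faces of the tubes. Each cell is star-shaped with respect to a ball about its vertex, and hence Lipschitz. The first eigenvalue of $U_j$ is continuous in $s_j$, by comparison with dilates of $U_j$. By Lemma \ref{mosco}, it tends to $-a/s_j^2$ as $\theta\to0$. We can therefore choose $s_j=s_j(\theta)\to1$ so that it equals $-a$. The same lemma gives
\begin{equation}\label{theta}
K_{U_j}\to K_{U(L,n_j)}\ \text{ in }C^1_{\rm loc},\qquad \beta_{U_j}\to\beta_L\qquad\text{as }\theta\to0,
\end{equation}
where $\beta_L>0$ is independent of $j$. We fix $\theta$ so small that the first eigenvalues of the pendant cells exceed $-a$. Let $\cO_0$ be the union of all cells. Its first eigenvalue $-a$ has multiplicity $J$, with eigenfunctions $\va_1,\dots,\va_J$ supported in $U_1,\dots,U_J$.

\begin{Proposition}\label{dom}
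For small $\dl>0$ there are containers $\cO_\dl$, converging to $\cO_0$ in the sense of Appendix A, with the following property. The span of the first $J$ Dirichlet eigenfunctions of $\cO_\dl$ has an orthonormal basis $\psi_1,\dots,\psi_J$ such that, as $\dl\to0$,
\begin{equation}\label{psi}
\psi_j\to\va_j\ \text{ in }H^1,\qquad \Gamma(\Delta-a)\psi_j=\dl\sum_kT^\dl_{jk}\psi_k,\qquad T^\dl\to T.
\end{equation}
The remaining eigenvalues are bounded below by a constant larger than $-a$.
\end{Proposition}

\begin{proof}
For each edge $e$, fix a ball $B^e$ about $m_e$ whose intersection with $\cO_0$ consists of two half-balls. Let $I_e$ be a small disc about $m_e$ in the separating face (an interval if $d=2$). The set $\cO'=\cO_0\cup\bigcup_eI_e$ is open and connected, and it converges to $\cO_0$ as the discs shrink. Define $h_e\in H_0^1(B^e\cap\cO')$ by
\[
\int\na h_e\cdot\na v=\int_{I_e}v\qquad\text{for all }v\in H_0^1(B^e\cap\cO'),
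\]
and let $c_e=\|\na h_e\|_{L^2}^2=\int_{I_e}h_e$. Thus $\sqrt{c_e}$ is the norm of the functional on the right. It is a positive nondecreasing function of the radius of $I_e$. It is continuous, as one sees by radial bi-Lipschitz changes of variables close to the identity, and it tends to zero with the radius by the trace inequality. Given numbers $t_e>0$, we can therefore choose the radii so that $c_e=\dl t_e$.

Any weak $H^1$ limit of $h_e/\sqrt{c_e}$ belongs to $H^1_0(B^e\cap\cO_0)$ and is orthogonal to this space. It is therefore zero, and $\|h_e\|_{L^2}=o(\sqrt\dl)$. By Caccioppoli's inequality, the $L^2$ norm of $\na h_e$ outside $\frac12B^e$ is also $o(\sqrt\dl)$. Let
\[
\cE(v,w)=\int(\na v\cdot\na w+avw),
\]
and let $\chi\in C_c^\infty(B^e)$ be equal to $1$ on $\frac12B^e$. Testing the equation of $h_e$ with $\chi v$ and $\chi|v|$, we find that, uniformly for $v\in H_0^1(\cO')$,
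\begin{equation}\label{he}
\cE(h_e,v)=\int_{I_e}v+o(\sqrt\dl)\|\na v\|_{L^2},\qquad \int_{I_e}|v|\le C\sqrt\dl\,\|\na v\|_{L^2}.
\end{equation}
For $e\ni j$, the function $\va_j$ is smooth up to the face near $m_e$, and its inner normal derivative $\nu_{je}$ at $m_e$ is positive by Hopf's lemma. Green's formula and \eqref{he} give
\begin{equation}\label{green}
\cE(\va_j,v)=-\sum_{e\ni j}\nu_{je}\int_{I_e}v+o(\sqrt\dl)\|\na v\|_{L^2}.
\end{equation}
Hence $\tilde\psi_j=\va_j+\sum_{e\ni j}\nu_{je}h_e$ satisfies $\cE(\tilde\psi_j,v)=o(\sqrt\dl)\|\na v\|_{L^2}$. Since $\cE(\va_j,\va_k)=0$, another use of \eqref{green} yields
\begin{equation}\label{matrix}
\cE(\tilde\psi_j,\tilde\psi_k)=\cE(\tilde\psi_j,\va_k)+o(\dl)=-\dl\sum_{e\ni j,k}t_e\nu_{je}\nu_{ke}+o(\dl).
\end{equation}

By Lemma \ref{mosco}, the $(J+1)$-st eigenvalue of $\cO'$ stays above a constant larger than $-a$. Thus $\cE$ is uniformly coercive on the orthogonal complement of the first $J$ eigenfunctions. The component $r_j$ of $\tilde\psi_j$ in this complement satisfies $\cE(r_j,r_j)=\cE(\tilde\psi_j,r_j)$, so that $\|\na r_j\|_{L^2}=o(\sqrt\dl)$. The functions $\tilde\psi_j-r_j$ therefore also satisfy \eqref{matrix}. Their Gram matrix tends to the identity, so \eqref{matrix} remains true after orthonormalization.

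For $e=\{j,k\}$ we choose $t_e$ by $\Gamma t_e\nu_{je}\nu_{ke}=T_{jk}$. For a large constant $C_0$, we then choose $t_e>0$ on the pendant edges so that $\Gamma\sum_{e\ni j}t_e\nu_{je}^2=T_{jj}+C_0$ for all $j$. The matrix of $\Gamma(\Delta-a)$ in our basis is now $\dl(T+C_0\mathrm I)+o(\dl)$. Dilating $\cO'$ by the factor $s$ with $\Gamma|a|(s^{-2}-1)=C_0\dl$ changes it to $\dl T+o(\dl)$.

Finally, for each fixed $\dl$, exhaust the dilated domain by smooth connected subdomains. By Lemma \ref{mosco}, a sufficiently large one changes the basis by less than $\dl^2$ in $H^1$, and the matrix and the next eigenvalue by less than $\dl^2$. We take such a subdomain, containing all points at distance more than $\dl$ from the boundary, as $\cO_\dl$.
\end{proof}

\subsection{Convergence as $\dl\to0$ to System \eqref{net}}

\begin{Proposition}\label{netreal}
Every chamber network belongs to $\cR$. If all $f_j$ vanish, it belongs to $\cR_0$.
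\end{Proposition}

\begin{proof}
By Lemma \ref{clos}(i), we may add edges of small weight and assume that the graph is connected. It suffices to realize, for fixed $L$ and $\theta$ and arbitrary $f_j$, the field
\begin{equation}\label{Fzero}
F(z)_j=\sum_kT_{jk}z_k+f_j+\beta_{U_j}K_{U_j}(z_j).
\end{equation}
Indeed, we can then let $\theta\to0$ by \eqref{theta}, take $\beta_Lz$ as the new variable, and let $L\to\infty$ by \eqref{thin}.

Choose $G_0\in C_c^\infty(\R^d;S_0^d)$ such that
\[
\Gamma\int_{U_j}\va_j(\Delta-a)G_0=-\Gamma\int_{\partial U_j}G_0\,\partial_\nu\va_j=f_j,\qquad 1\le j\le J.
\]
By Hopf's lemma, one can take a sum of bump functions, each supported near a flat piece of the boundary of one box. If all $f_j$ vanish, we take $G_0=0$. We consider \eqref{sys}--\eqref{bc} in $\cO_\dl$ with $G=\dl^2G_0$. Fix $R$. The constants below are independent of $\dl$.

\smallskip
\emph{Step 1: Change of variables.} Let $u^\dl[z]\in V(\cO_\dl)$ solve \eqref{stokes} in $\cO_\dl$ with $\va z$ replaced by $\sum_j\psi_jz_j$. Let $\Pi$ be the $L^2$ projection onto the orthogonal complement of the $\psi_j$. We write $Q=\dl q$ and $u=\dl w$, with
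\[
q=\sum_j\psi_jz_j+\sqrt\dl\,\xi+\dl G_0,\qquad \xi=\Pi\xi,\qquad w=u^\dl[z]+v.
\]
Up to a gradient, $\na\cdot(\na q\odot\na q)$ equals the vector $\na q:\Delta q$ with components $\partial_\alpha q:\Delta q$. By \eqref{psi}, the problem is therefore equivalent to
\begin{equation}\label{scaled}
\begin{cases}
\dot z=\dl F^\dl,\qquad F^\dl_j:=\sum_kT^\dl_{jk}z_k+\int\psi_j\cN_1,\\
\dot\xi+\Gamma(a-\Delta)\xi=\sqrt\dl\,\Pi\cN_1,\\
\dot v-\mu\Delta v=-\dl\,u^\dl[F^\dl]+\kappa\na\cdot(\sqrt\dl\,\xi+\dl G_0)+\dl\cN_2\quad\text{in }V',
\end{cases}
\end{equation}
where
\begin{align*}
\cN_1&=-w\cdot\na q+[\Omega(w),q]+\lambda|q|D(w)+\Gamma b(q^2)^\circ-\dl\Gamma c|q|^2q+\Gamma(\Delta-a)G_0,\\
\cN_2&=-\na q:\Delta q+\na\cdot\big(-w\otimes w+[q,\Delta q]\big)\\
&\quad-\lambda\na\cdot\big(|q|(\Delta q-aq+\dl b(q^2)^\circ-\dl^2c|q|^2q)\big).
\end{align*}

\smallskip
\emph{Step 2: Verification of \eqref{hyp}.} Let $y=(\xi,v)$, $E_0=\Pi L^2\times V'$, and $E_1=\Pi(H^2\cap H_0^1)\times V$. The operator $A=\operatorname{diag}(\Gamma(a-\Delta),-\mu\Delta)$ is self-adjoint in $E_0$. By Proposition \ref{dom} and Poincar\'e's inequality, $A\ge2\omega>0$ uniformly in $\dl$, and $\|y\|_1$ is uniformly equivalent to $\|\Delta\xi\|_{L^2}+\|\na v\|_{L^2}$. Proposition \ref{unif} and Lemma \ref{mr} give
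\[
\|\psi_j\|_\sharp\le C,\qquad \|\xi\|_\sharp+\|v\|_{L^3}\le C\|y\|_*.
\]
Thus the affine map $(z,y)\mapsto(q,w)$ is uniformly bounded from $|z|+\|y\|_*$ to the lower norms $\|q\|_\sharp+\|w\|_{L^3}$, and from $|z|+\|y\|_1$ to the top norms $\|\Delta q\|_{L^2}+\|\na w\|_{L^2}$. Moreover,
\begin{align*}
\|w\cdot\na q\|_{L^2}+\|\,|q|\,|\na w|\,\|_{L^2}&\le C\|q\|_\sharp\|\na w\|_{L^2},\\
\|\na q:\Delta q'\|_{V'}+\|\,|q|\,|\Delta q'|\,\|_{L^2}&\le C\|q\|_\sharp\|\Delta q'\|_{L^2},\\
\|w\otimes w'\|_{L^2}&\le C\|w\|_{L^3}\|\na w'\|_{L^2}.
\end{align*}
So every term of $\cN_1$ in $L^2$, and of $\cN_2$ in $V'$, is estimated by a product containing at most one top norm. Since $\big||q|-|q'|\big|\le|q-q'|$, the same holds for differences. This gives the first and third inequalities of \eqref{hyp} with $\eta=C\sqrt\dl$.

For the second inequality, we must not use $\|\na(w-w')\|_{L^2}$ in the difference of $\int\psi_j\cN_1$. After an integration by parts, the terms containing $w-w'$ are bounded by
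\[
C\|w-w'\|_{L^2}\big(\|\psi_j\|_{L^\infty}\|\na q\|_{L^2}+\|\na\psi_j\|_{L^2}\|q\|_{L^\infty}\big),
\]
which suffices. Proposition \ref{red} now gives an attracting copy on $B_R$ of $\dl F^\dl(z,h(z))$, where $h$ satisfies \eqref{hb} with $\eta=C\sqrt\dl$. On this copy $\mathrm{Re}(u)\le C\dl$, and $\|G\|_{C^2}\le C\dl^2$.

\smallskip
\emph{Step 3: The limit.} By Step 2 and \eqref{hb},
\[
|F^\dl(z',h(z))-F^\dl(z',h(z'))|\le C\sqrt\dl\,|z-z'|.
\]
It is therefore enough to show that $\|F^\dl(\cdot,y)-F\|_R\to0$, uniformly for fixed $y$ with $\|y\|_1\le C\sqrt\dl$. Let $q^0=\sum_k\va_kz_k$. Let $w^0$ be the flow $u_{z_k}$ of \eqref{stokes} in $U_k$, and zero elsewhere. By \eqref{psi} and Lemma \ref{mosco}, $r=q-q^0$ and $w-w^0$ are affine functions of $z$ whose coefficients tend to zero in $H^1(\R^d)$. Hence the terms of $F^\dl$ that are polynomial in $z$ converge coefficient by coefficient. The limit of the transport term vanishes, because $\int\va_jw^0\cdot\na\va_j=0$.

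It remains to consider $\int\psi_j|q|D(w)$. Replacing $w$ by $w^0$ causes an error $o(1)$ in $\|\cdot\|_R$. In $U_k$ we have $D(w^0)=\mathsf D_k(x)z_k$, where the linear map $\mathsf D_k(x)$ is square integrable in $x$. Thus
\[
\int\psi_j(|q|-|q^0|)D(w^0)=\sum_k\int_{U_k}\psi_j\,\mathsf D_k\,\Xi_k(z_k,r),
\]
where $\Xi_k(\zeta,r)=(|\va_k\zeta+r|-|\va_k\zeta|)\zeta$. The inequality $\big|\frac{A}{|A|}-\frac B{|B|}\big|\le\frac{2|A-B|}{|B|}$ shows that, almost everywhere,
\[
|\Xi_k|\le|r||\zeta|,\qquad |\partial_\zeta\Xi_k|\le3|r|,\qquad|\partial_r\Xi_k|\le|\zeta|.
\]
Since $\psi_j$ is bounded, this error is also $o(1)$ in $\|\cdot\|_R$. Finally, we replace $\psi_j$ by $\va_j$. By \eqref{KU}, the limit of $F^\dl$ is \eqref{Fzero}.
\end{proof}

\subsection{Universality of System \eqref{net}}

\begin{Proposition}\label{univ}
Let $\mathcal U$ be a class of vector fields that has properties {\rm(i)--(ii)} of Lemma {\rm\ref{clos}} and contains all chamber networks. Then $\mathcal U$ contains all $C^1$ vector fields.
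\end{Proposition}

We first enlarge the supply of fields at a single vertex. Let $\cC$ be the closure in $C^1_{\rm loc}$ of the convex cone of vector fields on $S_0^d$ generated by the constants, the maps $z\mapsto\pm z$, and the translates $K_n(\cdot+\zeta)$, where $|n|=1$ and $\zeta\in S_0^d$.

\begin{Lemma}\label{cluster}
For every coupling matrix $T$ and all $F_j\in\cC$, the class $\mathcal U$ contains
\begin{equation}\label{cnet}
\dot z_j=\sum_kT_{jk}z_k+F_j(z_j).
\end{equation}
\end{Lemma}

\begin{proof}
By approximation, and since the diagonal of $T$ is arbitrary, we may assume that
\[
F_j(z)=f_j+\sum_{i=1}^{l_j}p_{ji}^3K_{n_{ji}}(z+\zeta_{ji}),\qquad p_{ji}>0,\quad l_j\ge1.
\]
If a weight $p^3$ is split into finitely many positive parts, the sum of their powers $2/3$ can be given any value in $[p^2,\infty)$. We may thus also assume that $\sum_ip_{ji}^2=\mathsf m$ is independent of $j$. Replace vertex $j$ by a path with vertices $(j,1),\dots,(j,l_j)$, and consider
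\[
p_{ji}^2\dot w_{ji}=\La\sum_{|i'-i|=1}(w_{ji'}-w_{ji})+p_{ji}^3K_{n_{ji}}(w_{ji}+\zeta_{ji})
+\mathbf 1_{\{i=1\}}\Big(f_j+\sum_kT_{jk}w_{k1}\Big).
\]
By homogeneity, this is a chamber network in the variables $p_{ji}(w_{ji}+\zeta_{ji})$. The means $z_j=\mathsf m^{-1}\sum_ip_{ji}^2w_{ji}$ are slow, and the differences $w_{ji}-z_j$ are fast. Eliminating the latter gives $\mathsf m\dot z_j=\sum_kT_{jk}z_k+F_j(z_j)$.
\end{proof}

Let $\Sigma\subset S_0^d$ be the plane spanned by
\[
Z_1=e_1\otimes e_1-e_2\otimes e_2,\qquad Z_2=e_1\otimes e_2+e_2\otimes e_1,
\]
and let $\pi_\Sigma$ be the orthogonal projection onto it. We write $(z^1,z^2)$ for $z^1Z_1+z^2Z_2$. If $d=2$, then $\Sigma=S_0^2$. The next lemma is the place where activity is used.

\begin{Lemma}\label{cone}
\begin{enumerate}
\item[(i)] Let $v\in\Sigma$, and let $\ell=\ell\circ\pi_\Sigma$ be a linear functional with $\ell(v)=1$. Then there is a linear map $A$ with $-A\in\cC$, $Av=0$, and $\ell\circ A=0$, whose eigenvalues on $\ker\ell$ have positive real parts.
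\item[(ii)] For every $s\in\R$, there is $F\in\cC$ with $\pi_\Sigma F(xZ_2)=-sx^2Z_1$ for all $x\in\R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cL$ be the closed convex cone of linear maps in $\cC$. It is invariant under conjugation by the action of $O(d)$ on $S_0^d$. The Haar average of the conjugates of a linear map is a multiple of the identity. A linear functional that is nonnegative on $\cL$ vanishes on the identity, hence on these averages, and hence on all of $\cL$. Therefore $\cL$ is a linear subspace.

By homogeneity, $\rho^{-1}(K_n(z+\rho\zeta)-K_n(\rho\zeta))\to K_n'(\zeta)z$ in $C^1_{\rm loc}$ as $\rho\to\infty$. So the derivative $K_n'(\zeta)$ belongs to $\cL$. Write $K_n=P_n+O_n$, where
\[
P_n(z)=\gamma[[N,z],z]+\Gamma b(z^2)^\circ
\]
is a quadratic polynomial and $O_n$ is odd. Using $\pm\zeta$, we see that $P_n'(\zeta)$ and $O_n'(\zeta)$ belong to $\cL$. Summing $P_n'(\zeta)$ over $n=e_1,\dots,e_d$ leaves only the term containing $b$. This term is thus in $\cL$, and we may subtract it. Since $\gamma\ne0$, the space $\cL$ contains
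\[
z\mapsto[[N,\zeta],z]+[[N,z],\zeta]=(\ad_N\ad_\zeta-2\ad_\zeta\ad_N)z.
\]
By linearity, this holds for all symmetric matrices $N$ and $\zeta$. Exchanging them, we conclude that $\ad_N\ad_\zeta\in\cL$.

For $N,\zeta,z\in\Sigma$, a direct calculation gives
\[
\ad_N\ad_\zeta z=4(\zeta^1z^2-\zeta^2z^1)(-N^2,N^1),
\]
where superscripts denote coordinates. Thus the maps $\ad_N\ad_\zeta$ with $N,\zeta\in\Sigma$ preserve $\Sigma$, and their restrictions span all linear maps of $\Sigma$. They also preserve $\Sigma^\perp$, because the adjoint of $\ad_N\ad_\zeta$ is $\ad_\zeta\ad_N$. Choose $A_0$ in their span with $A_0z=z-\ell(z)v$ on $\Sigma$. If $d=2$, take $A=A_0$. If $d=3$, then
\[
\ad_{Z_1}^2+\ad_{Z_2}^2-2\ad_{e_3\otimes e_3}^2=4\pi_\Sigma,
\]
as one checks on $\Sigma$, on $e_i\otimes e_3+e_3\otimes e_i$ for $i=1,2$, and on $\operatorname{diag}(1,1,-2)$. Hence $\pi_\Sigma\in\cL$, and $A=A_0+C(\mathrm I-\pi_\Sigma)$ with $C$ large proves (i).

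For $\zeta\ne0$, the field $O_n$ is smooth near $\zeta$. Taylor's formula and homogeneity give, in $C^1_{\rm loc}$,
\[
\tfrac12\big(K_n(z+\rho\zeta)+K_n(z-\rho\zeta)\big)=P_n(z)+P_n(\rho\zeta)+\rho\,O_n'(\zeta)z+O(\rho^{-1}).
\]
We can subtract the constant and linear terms within $\cC$, so $P_n\in\cC$. Finally,
\[
\pi_\Sigma P_{e_1}(xZ_2)=2\gamma x^2Z_1,\qquad \pi_\Sigma P_{e_2}(xZ_2)=-2\gamma x^2Z_1,
\]
which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{univ}]
A \emph{scalar network} is a system
\begin{equation}\label{snet}
\dot x_j=f_j+s_jx_j^2+\sum_kM_{jk}x_k,\qquad x_j\in\R,
\end{equation}
with arbitrary real coefficients. Its graph has an arrow $k\to j$ of weight $M_{jk}$ whenever $k\neq j$ and $M_{jk}\ne0$.

\smallskip
\emph{Step 1: Planar scalar networks.} Consider three pairs $(v,\ell)$ as in Lemma \ref{cone}(i):
\[
v_0=(0,1),\ \ell_0=z^2-z^1;\qquad v_1=(1,1),\ \ell_1=z^2;\qquad v_2=(1,0),\ \ell_2=z^1.
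\]
They satisfy
\begin{equation}\label{oneway}
\ell_1(v_0)=\ell_2(v_1)=1,\quad \ell_0(v_2)=-1,\quad \ell_0(v_1)=\ell_1(v_2)=\ell_2(v_0)=0.
\end{equation}
Assign a type $t(j)\in\{0,1,2\}$ to each vertex in \eqref{cnet}. Take $F_j(z)=-\La A_jz+f_jv_{t(j)}$, where $A_j$ is given by Lemma \ref{cone}(i) for this type. At vertices of type $0$, add the field of Lemma \ref{cone}(ii) with $s=s_j$. Eliminating the components in $\ker\ell_{t(j)}$, we see that $\mathcal U$ contains \eqref{snet} with
\[
M_{jk}=T_{jk}\,\ell_{t(j)}(v_{t(k)}).
\]
Here $f_j$ and $M_{jj}$ are arbitrary, $s_j$ is arbitrary for type $0$, and $s_j=0$ for the other types.

Now take a scalar network with a planar graph and negative weights. Give its vertices type $0$. Replace each arrow $k\to j$ by a path $k,\alpha,\beta,j$, with new vertices $\alpha$ and $\beta$ of types $1$ and $2$, and with edge weights $\La,\La,|M_{jk}|$. The graph remains planar. Set $T_{\alpha\alpha}=T_{\beta\beta}=-\La$ and $f_\alpha=f_\beta=0$. By \eqref{oneway},
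\[
\dot x_\alpha=\La(x_k-x_\alpha),\qquad\dot x_\beta=\La(x_\alpha-x_\beta).
\]
The path contributes $M_{jk}x_\beta$ to $\dot x_j$ and nothing to $\dot x_k$. Eliminating $x_\alpha$ and $x_\beta$, we recover the given network.

An arrow of positive weight is obtained from two arrows of negative weight. Namely, we introduce a fast variable with $\dot x_\alpha=-\La(x_k+x_\alpha)$, and replace $M_{jk}x_k$ by $-M_{jk}x_\alpha$. Hence $\mathcal U$ contains all scalar networks with a planar graph.

\smallskip
\emph{Step 2: All scalar networks.} Draw the graph in the plane with finitely many simple crossings. We argue by induction on their number, using the linear analogue of the standard crossover for Boolean circuits. Suppose that $k\to j$ crosses $k'\to j'$. Put a new vertex $o$ at the crossing. Put new vertices $\alpha,\beta$ on the first arrow just before and after it, and likewise $\alpha',\beta'$ on the second arrow. Set
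\begin{gather*}
\dot x_\alpha=\La(x_k-x_\alpha),\qquad \dot x_{\alpha'}=\La(x_{k'}-x_{\alpha'}),\qquad
\dot x_o=\La(x_\alpha+x_{\alpha'}-x_o),\\
\dot x_\beta=\La(x_o-x_{\alpha'}-x_\beta),\qquad \dot x_{\beta'}=\La(x_o-x_\alpha-x_{\beta'}),
\end{gather*}
and replace $M_{jk}x_k$ and $M_{j'k'}x_{k'}$ by $M_{jk}x_\beta$ and $M_{j'k'}x_{\beta'}$. The vertices $\alpha,\alpha',\beta,\beta'$ lie in this cyclic order around $o$. So the arrows $\alpha'\to\beta$ and $\alpha\to\beta'$ create no crossing, and the new network has one crossing fewer. Its fast subsystem is triangular and stable, with $x_\beta=x_k$ and $x_{\beta'}=x_{k'}$ at equilibrium. Eliminating it gives the original network.

\smallskip
\emph{Step 3: Quadratic fields.} A polynomial field of degree at most two on $\R^m$ can be written as $X(x)=f+Mx+\sum_ic_i(l_i\cdot x)^2$ with $c_i,l_i\in\R^m$. The system
\begin{gather*}
\dot x=f+Mx+\La\sum_ic_i(w_i-\tilde w_i),\\
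\dot w_i=\La(l_i\cdot x-w_i)+w_i^2,\qquad \dot{\tilde w}_i=\La(l_i\cdot x-\tilde w_i)
\end{gather*}
is a scalar network. Introduce the variables
\[
y_i=\sqrt\La\,(\tilde w_i-l_i\cdot x),\qquad y_i'=\La(w_i-\tilde w_i)-(l_i\cdot x)^2.
\]
Then $w_i=l_i\cdot x+O(\La^{-1/2})$, and the system becomes
\[
\dot x=X(x)+\sum_ic_iy_i',\qquad \dot y_i=-\La y_i+O(\sqrt\La),\qquad \dot y_i'=-\La y_i'+O(\sqrt\La),
\]
with all errors in $C^1_{\rm loc}$. Thus $X\in\mathcal U$.

\smallskip
\emph{Step 4: General fields.} Let $X$ be a polynomial field of degree $q\ge3$. Write $X(x)=\tilde X(x,(x_ix_j)_{i,j})$ with $\deg\tilde X\le q-1$. Then $X$ is obtained by eliminating $y$ from
\[
\dot x=\tilde X(x,y),\qquad\dot y_{ij}=\La(x_ix_j-y_{ij}),
\]
which has degree at most $q-1$. By induction, $\mathcal U$ contains all polynomial fields. These are dense in $C^1_{\rm loc}$.
\end{proof}

By Lemma \ref{clos} and Proposition \ref{netreal}, Proposition \ref{univ} applies to $\mathcal U=\cR$. This completes the proof of Theorem \ref{main}.

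\section{Homogeneous Boundary Conditions in Two Dimensions}

In this section, we show that the shape of a planar container suffices to select the dynamics. The anchoring was used only to produce the constants $f_j$ in \eqref{net}. We now produce them by additional chambers.

\begin{Theorem}\label{zero}
Let $d=2$, $a<0$, $\kappa\ne0$, and $\lambda\sgn\kappa>-\sqrt2$. Then every $C^1$ vector field on $\R^m$, $m\ge 1$, is realizable with the boundary conditions $u=0$ and $Q=0$.
\end{Theorem}

\begin{Lemma}\label{battery}
Under these assumptions, there is a chamber network with two vertices and $f_1=f_2=0$ that has an equilibrium $\zeta^*$ with $\zeta_1^*\ne0$, at which all eigenvalues of the linearization have negative real parts.
\end{Lemma}

\begin{proof}
Let $\nu=\lambda\sgn\kappa/\sqrt2>-1$. In the coordinates $w=(x,y)$ given by $2\gamma z=xZ_1+yZ_2$, the field $K_{e_2}$ becomes
\[
K(w)=\big(-y^2,\ y(x-\nu r)\big),\qquad r=\sqrt{x^2+y^2}.
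\]
Let $s=1/\sqrt2$ and $S=\left(\begin{smallmatrix}s&s\\ s&-s\end{smallmatrix}\right)$. This reflection of $S_0^2$ is induced by a reflection of $\R^2$, so $SK(S\,\cdot)$ represents $K_n$ for some $n$. Consider the network with normals $e_2$ and $n$, diagonal entries $\sigma$, and $T_{12}=1$. Writing its variables as $w_1$ and $Sw_2$, we obtain
\[
\dot w_1=\sigma w_1+Sw_2+K(w_1),\qquad \dot w_2=\sigma w_2+Sw_1+K(w_2).
\]
The point $w_1=w_2=(-\rho,y)$ is an equilibrium if
\[
\sigma=-s+\frac{sy-y^2}{\rho},\qquad s+y\Big(1+\frac{\nu r}\rho\Big)=\frac{(\sigma-s)y}{\rho}.
\]
By the implicit function theorem in $1/\rho$, these equations have a solution $(\sigma,y)$ for large $\rho$, and $y\to y_\infty=-s/(1+\nu)<0$.

The linearization splits into the two blocks $\sigma\pm S+K'(w)$, where
\[
K'(w)=\begin{pmatrix}0&-2y\\ y(1+\nu\rho/r)&-\rho-\nu r-\nu y^2/r\end{pmatrix}.
\]
As $\rho\to\infty$, these blocks are
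\[
\begin{pmatrix}(sy-y^2)/\rho&O(1)\\ o(1)&-(1+\nu)\rho+O(1)\end{pmatrix},\qquad
\begin{pmatrix}-2s+o(1)&O(1)\\ O(1)&-(1+\nu)\rho+O(1)\end{pmatrix}.
\]
Both traces tend to $-\infty$. The determinants tend to $(1+\nu)(y_\infty^2-sy_\infty)>0$ and to $+\infty$, respectively. Hence both blocks are stable for large $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
By Lemma \ref{clos} and Proposition \ref{univ}, it suffices to show that every chamber network \eqref{net} belongs to $\cR_0$. For each $j$ with $f_j\ne0$, take a copy $\dot\zeta=Z(\zeta)$ of the network in Lemma \ref{battery}. Rotate its two normals so that $\zeta_1^*$ is a positive multiple of $f_j$. Multiply its coupling matrix by $\La$, and write $\zeta=\La\zeta^*+y$. By homogeneity, its vector field becomes
\[
\La^2Z(\zeta^*+y/\La)=\La Z'(\zeta^*)y+o(\La)\qquad\text{in }C^1_{\rm loc}.
\]
Now delete $f_j$, and join vertex $j$ to the first vertex of this copy by an edge of weight $|f_j|/(\La|\zeta_1^*|)$. The enlarged network is planar and has no constant terms, so it belongs to $\cR_0$ by Proposition \ref{netreal}. The new edge contributes $f_j+O(\La^{-1})$ to $\dot z_j$ and $O(\La^{-1})$ to $\dot y$. Eliminating the variables $y$ gives \eqref{net}.
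\end{proof}

\begin{Remark}
For $d=2$, $\lambda=0$, and $G=0$, condition \eqref{ass} is necessary as well as sufficient. The case $\kappa=0$ was discussed in \S1. If $a\ge0$, testing the first equation of \eqref{sys} with $Q$ gives $\frac d{dt}\|Q\|_{L^2}^2\le-2\Gamma\|\na Q\|_{L^2}^2$. Then the only recurrent solution is zero, in every container.
\end{Remark}

\section{Strange Attractors}

In this section, we deduce the existence of chaotic attractors. Let $g$ be a smooth diffeomorphism of a closed manifold. A \emph{hyperbolic attractor} of $g$ is a compact transitive hyperbolic set $\mathcal A$ of the form $\bigcap_{i\ge0}g^i(\mathcal V)$, where $\mathcal V$ is a compact set with $g(\mathcal V)\subset\operatorname{int}\mathcal V$. We use two standard facts \cite{KH}. First, $g$ is expansive on $\mathcal A$. Second, for every $r>0$, each sufficiently accurate two-sided pseudo-orbit that is sufficiently close to $\mathcal A$ stays within distance $r$ of an orbit in $\mathcal A$.

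\begin{Theorem}\label{strange}
Let $d=2$ or $3$, assume \eqref{ass}, and let $\mathcal A$ be a hyperbolic attractor of $g$. For every $\ve>0$, there are a container, an anchoring with $\|G\|_{C^2}<\ve$, and a compact invariant set $\mathcal K\subset\mathcal X$ of \eqref{sys}--\eqref{bc} such that:
\begin{enumerate}
\item[(i)] all solutions starting in some neighborhood of $\mathcal K$ are global and converge uniformly to $\mathcal K$;
\item[(ii)] the flow on $\mathcal K$ is topologically conjugate to a suspension of $g|_{\mathcal A}$ with a positive continuous roof function;
\item[(iii)] $\mathrm{Re}(u)<\ve$ on $\mathcal K$.
\end{enumerate}
Under the assumptions of Theorem {\rm\ref{zero}}, one can take $G=0$.
\end{Theorem}

\begin{proof}
Embed the mapping torus of $g$ in some $\R^m$. Lift the suspension field to a tubular neighborhood by a metric connection on the normal bundle, add the linear contraction of the fibers, and extend the result to a smooth field $X$ on $\R^m$. Near the mapping torus there is a smooth circle-valued function $\vartheta$ with $X\cdot\na\vartheta=1$. The return map $\hat g$ of $\{\vartheta=0\}$ has $\mathcal A$ as a hyperbolic attractor, with a trapping neighborhood $\hat{\mathcal V}$.

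Apply Theorem \ref{main} or Theorem \ref{zero} to $X$, on a ball containing the tubular neighborhood, with an error $\ve'<\ve$. Below, $o(1)$ refers to $\ve'\to0$. The return map $g_Y$ of the resulting field $Y$ is the time-one map of $Y/(Y\cdot\na\vartheta)$. In charts, $g_Y-\hat g$ is $o(1)$ in the Lipschitz norm on $\hat{\mathcal V}$. For smooth $Y$ this follows from the variational equation, and the general case follows by mollification. In particular, $g_Y(\hat{\mathcal V})\subset\operatorname{int}\hat{\mathcal V}$.

The usual proof of structural stability applies to such Lipschitz perturbations, and we recall it. For $x\in\mathcal A$, hyperbolicity implies that the operator
\[
(v_i)_{i\in\mathbb Z}\mapsto\big(v_{i+1}-\hat g'(g^ix)v_i\big)_{i\in\mathbb Z}
\]
is invertible on bounded sequences of tangent vectors, uniformly in $x$. We apply the contraction principle in exponential charts along the orbit. It shows that, for a fixed small $r>0$ and all small $\ve'$, exactly one two-sided orbit of $g_Y$ stays within distance $r$ of the orbit of $x$, and that it stays within distance $o(1)$. Let $\mathsf h(x)$ be its initial point. Uniqueness and compactness imply that $\mathsf h$ is continuous and that $\mathsf h\circ g=g_Y\circ\mathsf h$. By expansiveness, $\mathsf h$ is injective.

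Conversely, every two-sided orbit of $g_Y$ in $\hat{\mathcal V}$ is an $o(1)$-pseudo-orbit of $\hat g$ and lies within distance $o(1)$ of $\mathcal A$. It is therefore shadowed by an orbit in $\mathcal A$. Hence $\mathsf h(\mathcal A)=\bigcap_{i\ge0}g_Y^i(\hat{\mathcal V})$.

The union of the integral curves of $Y$ through $\mathsf h(\mathcal A)$ is thus an attractor of $Y$, and the flow on it is a suspension of $g|_{\mathcal A}$. Let $\mathcal K$ be its image under the attracting copy $\iota$. Then (ii) and (iii) hold, and (i) follows from Definition \ref{copy}.
\end{proof}

\begin{Remark}
One may take for $\mathcal A$ the Smale solenoid, or the torus $\mathbb T^{2l}$ with the product of $l$ copies of the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In both cases the flow on $\mathcal K$ is transitive, has dense periodic orbits, and has positive topological entropy. In the second case $\mathcal K$ has topological dimension $2l+1$, which is arbitrarily large. No lower bound on $|\kappa|$ is required.
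\end{Remark}

\appendix

\section{Some Standard Lemmas}

In this appendix, we state the facts about linear evolution equations and varying domains that were used above. Recall that $p=16$.

\begin{Lemma}[Maximal regularity]\label{mr}
Let $A$ be either a self-adjoint operator in a Hilbert space $E_0$ with $A\ge2\omega>0$, or a matrix whose eigenvalues have real parts at least $2\omega>0$. Let $E_1$ be its domain, with $\|y\|_1=\|Ay\|_0$, and let $E_*=(E_0,E_1)_{1-1/p,p}$. There is $M\ge1$, depending only on $\omega$ in the self-adjoint case, with the following properties.
\begin{enumerate}
\item[(i)] $\|y\|_0\le M\|y\|_*\le M^2\|y\|_1$. Moreover, every seminorm on $E_1$ that is bounded by $\|y\|_0^{1/8}\|y\|_1^{7/8}$ is bounded by $M\|y\|_*$.
\item[(ii)] The solution of $\dot y+Ay=g$, $y(0)=y_0\in E_*$, on $I=(0,T)$ is continuous in $E_*$, and
\begin{equation}\label{MR}
\sup_Ie^{\omega t}\|y\|_*+\|e^{\omega t}y\|_{L^p(I;E_1)}\le M\big(\|y_0\|_*+\|e^{\omega t}g\|_{L^p(I;E_0)}\big).
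\end{equation}
The same holds on $I=(-\infty,0)$ for $y(t)=\int_{-\infty}^te^{-(t-s)A}g(s)\,ds$, without the term $\|y_0\|_*$.
\end{enumerate}
\end{Lemma}

Part (i) follows from the embedding $E_*\subset(E_0,E_1)_{7/8,1}$; see \cite[Chapter 3]{BL}. Part (ii) is de Simon's theorem \cite{dS} for the operator $A-\omega$, together with the characterization of $E_*$ as a trace space; see \cite[Chapter 3]{PS}.

Let $U_i$ and $U$ be open subsets of a fixed ball. We write $U_i\to U$ if:
\begin{enumerate}
\item[(a)] every compact subset of $U$ lies in $U_i$ for large $i$;
\item[(b)] every weak $H^1(\R^d)$ limit of a subsequence of functions $v_i\in H_0^1(U_i)$ belongs to $H_0^1(U)$.
\end{enumerate}
This is a special case of Mosco convergence. In \S3.1, (b) holds for shrinking tubes because the limit vanishes almost everywhere outside a box. It holds for shrinking apertures because the limit has zero trace on the boundary of each cell. It is obvious for exhaustions.

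\begin{Lemma}[Convergence of domains]\label{mosco}
If $U_i\to U$, then the inverses of the Dirichlet Laplacians converge in the norm of operators from $L^2(\R^d)$ to $H^1(\R^d)$. In particular, the eigenvalues converge, and so do the spectral projections of isolated groups of eigenvalues. Suppose also that $U$ is a finite disjoint union of Lipschitz domains and that $F_i\to F$ in $L^2$. Then the solutions in $V(U_i)$ of the Stokes problems with forces $\na\cdot F_i$ converge in $H^1(\R^d)$ to the solution in $V(U)$ with force $\na\cdot F$.
\end{Lemma}

\begin{proof}
Let $-\Delta v_i=g_i$ with $v_i\in H_0^1(U_i)$ and $g_i\rightharpoonup g$ in $L^2$. Every weak limit of $v_i$ lies in $H^1_0(U)$ by (b), and solves the limit problem by (a). The energy identity gives strong convergence in $H^1$. This implies convergence in operator norm. The argument for the Stokes problem is the same, since smooth compactly supported divergence-free fields are dense in $V(U)$.
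\end{proof}

\section{The Proof of the Limit \eqref{thin}}

After a rotation and a dilation, we may assume that $n=e_d$ and $U=(0,L)^{d-1}\times(0,\pi)$. The quotient $\int\va^2\na u_z/\int\va^3$ does not depend on the normalization of $\va$. In the variables $s=(x_1,\dots,x_{d-1})/L$ and $t=x_d$, we take
\[
\va=\va_0(s)\sin t,\qquad \va_0(s)=\prod_{i<d}\sin(\pi s_i).
\]
Testing \eqref{stokes} with $u_z$ shows that $\partial_tu_z$ and $L^{-1}\na_su_z$ are bounded in $L^2((0,1)^{d-1}\times(0,\pi))$. By Poincar\'e's inequality in $t$, so is $u_z$. Along a subsequence,
\[
u_z\rightharpoonup\bar u,\qquad\partial_tu_z\rightharpoonup\partial_t\bar u,\qquad L^{-1}\na_su_z\rightharpoonup0,
\]
and $\bar u=0$ at $t=0,\pi$. Incompressibility gives $\partial_t\bar u_d=0$.

For $i<d$ and a test function $\chi(s,t)$, the field $\partial_t\chi\,e_i-L^{-1}\partial_{s_i}\chi\,e_d$ is divergence-free in $x$. We use it in \eqref{stokes} and let $L\to\infty$ to obtain
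\[
\iint(\mu\,\partial_t\bar u_i+\kappa z_{id}\va)\,\partial_t^2\chi\,ds\,dt=0.
\]
Thus $\mu\,\partial_t\bar u_i+\kappa z_{id}\va$ is affine in $t$. Since $\partial_t\bar u_i$ has mean zero in $t$,
\[
\mu\,\partial_t\bar u_i=-\kappa z_{id}\,\va_0(s)\Big(\sin t-\frac2\pi\Big)+m_i(s)\Big(t-\frac\pi2\Big)
\]
for some function $m_i$. The last term is odd about $t=\pi/2$, so it is orthogonal to $\va^2$. Moreover,
\[
\int_0^\pi\sin^2t\,\Big(\sin t-\frac2\pi\Big)dt=\frac13,\qquad\int_0^\pi\sin^3t\,dt=\frac43.
\]
The limit of the quotient is therefore independent of the subsequence, and
\[
\frac{\int\va^2\na u_z}{\int\va^3}\to-\frac\kappa{4\mu}\sum_{i<d}z_{id}\,e_i\otimes e_d=-2\gamma(\mathrm I_d-N)zN.
\]
The antisymmetric part of this matrix is $\gamma[N,z]$, and its symmetric part is $-\gamma[N,[N,z]]$. Since $W_U$ and $D_U$ are linear maps on a finite-dimensional space, \eqref{thin} follows from \eqref{KU} and \eqref{Kn}.

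\end{document}
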